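\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Examp}[Thm]{Example}

\begin{document}
\title{A Non-Rigid Moishezon Calabi-Yau Threefold\\ Whose Degenerations All Have Finite Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a simply connected, non-rigid Moishezon threefold with trivial canonical bundle whose periods move on a compact Shimura curve. Each of its degenerations has finite monodromy on $H^3$. In particular, no semi-stable degeneration cuts it into rational pieces, and a semi-stable degeneration with trivial canonical bundle does not cut it at all. The threefold is a non-K\"ahler small resolution of a projective variety with two nodes.
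\end{abstract}

\section{Introduction}

A standard way to understand a complicated manifold is to cut it into simple pieces. In complex geometry the cutting is done by letting the manifold move in a family until it breaks. This raises two questions: how to find such families, and whether they exist at all. This paper is about the second question. We write $\Delta\subset\C$ for a disc centered at $0$, and $\Delta^*=\Delta\setminus\{0\}$.

\begin{Def}
A \emph{degeneration} of a compact complex manifold $M$ is a proper flat holomorphic map $f:\cX\to\Delta$, smooth over $\Delta^*$, which has $M$ as a fiber over some point of $\Delta^*$. It is \emph{semi-stable} if $\cX$ is smooth and $f^{-1}(0)$ is a reduced divisor with simple normal crossings.
\end{Def}

Calabi-Yau manifolds usually break in many ways. Hu \cite{hu} used toric geometry to cut the hypersurface of degree $n+1$ in $\CP^n$ into rational varieties, and for odd $n$ also into two isomorphic halves. Tyurin \cite{tyurin} proposed to study Calabi-Yau threefolds through degenerations into two halves, and mirror symmetry starts from degenerations with maximally unipotent monodromy. In all these cases the monodromy on the middle cohomology has infinite order. A rigid manifold cannot break in this way. For non-rigid ones, the conjecture of Ooguri and Vafa \cite{ov} that moduli spaces of positive dimension have ends at infinite distance suggests that such a degeneration always exists.

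Rohde \cite{rohde} found that maximally unipotent monodromy can be missing. Further examples were studied by Garbagnati and van Geemen \cite{gvg} and by Cynk and van Straten \cite{cvs}. These are the closest predecessors of our construction. In Rohde's families an automorphism acts on $H^3$ as a complex multiplication, and the periods move in a ball. However, the resulting ball quotients have cusps, so degenerations with infinite monodromy are still present. We show that they can be absent altogether. Recall that a compact complex manifold is \emph{Moishezon} if it is bimeromorphic to a projective variety. Our first result is the construction.

\vspace{0.1in}\noindent
{\bf Theorem \ref{construction}} \emph{For $\lambda\in\C\setminus\{0,1\}$ there is a simply connected Moishezon threefold $X_\lambda$ with trivial canonical bundle and $(h^{1,1},h^{2,1})=(7,1)$. It is not rigid, and each of its small deformations is some $X_\mu$. It is a small resolution of a projective threefold with two nodes.}

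\vspace{0.1in}
Let $Y_\lambda$ be the smooth projective threefold obtained by blowing up the two nodes instead. Our main result applies to both threefolds.

\vspace{0.1in}\noindent
{\bf Theorem \ref{monodromy}} \emph{Let $M$ be $X_\lambda$ or $Y_\lambda$. In any smooth proper family over a connected complex manifold with $M$ as a fiber, the monodromy on $H^3(M,\Q)$ lies in an arithmetic subgroup of an anisotropic form of $U(1,1)$, attached to the quaternion algebra of discriminant $6$. Every degeneration of $M$ has finite monodromy on $H^3(M,\Q)$.}

\vspace{0.1in}\noindent
No projectivity or K\"ahler condition is imposed on the family. For the problem of cutting, this has the following consequence.

\vspace{0.1in}\noindent
{\bf Theorem \ref{nocut}} \emph{In every semi-stable degeneration of $X_\lambda$ or $Y_\lambda$, some component of the central fiber carries a non-zero holomorphic $3$-form. If the total space has trivial canonical bundle, then the central fiber is smooth.}

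\vspace{0.1in}
The result falls short in one respect. The manifold $X_\lambda$ is not K\"ahler, while $Y_\lambda$ is projective of Kodaira dimension zero but has non-trivial canonical bundle. We do not decide whether there is a non-rigid, simply connected, smooth \emph{projective} threefold with trivial canonical bundle whose degenerations all have finite monodromy.

The idea of the proof is arithmetic. A unipotent monodromy produces a rational isotropic vector for every quadratic form that it preserves, so we look for an invariant form without such vectors. We start from a fiber product of two rational elliptic surfaces, as in Schoen \cite{schoen}. One of the surfaces has complex multiplication by $\Z[i]$, and this gives a quadratic form on a piece of $H^3$ of rank $4$. A fiber of type $IV^*$ in the other surface makes the form anisotropic over $\Q_3$. We then perform two logarithmic transformations, which remove the rest of $H^3$ and keep the canonical bundle trivial. They also destroy the automorphism that induced the complex multiplication. This is necessary, as we explain in the last section.

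Section 2 collects the facts we need about elliptic surfaces and deformations. Section 3 is a computation with a local system on a punctured sphere, and it contains the anisotropy. In section 4 we construct the threefolds, and in section 5 we study their degenerations. Section 6 gives a second example and describes the limits of the method.

The geometric tools are classical. Logarithmic transformations are due to Kodaira. Small resolutions of fiber products with additive fibers were studied by G. and M. Kapustka \cite{kk}. For recent work on multiple fibers in varieties with trivial canonical class, see \cite{kos}.

\section{Brief review of elliptic surfaces and deformations}

We refer to \cite[Ch.~V]{bhpv} for elliptic surfaces. A Weierstrass equation $y^2=x^3+a(t)x+b(t)$ with $\deg a\le4$ and $\deg b\le6$, minimal at every point of $\CP^1$, defines a rational elliptic surface. On its smooth relatively minimal model, the form $dt\wedge dx/y$ has a simple pole along the fiber over $\infty$, and no other zeros or poles. By the Shioda-Tate formula, the Mordell-Weil group has rank $8-\sum_t(m_t-1)$, where $m_t$ is the number of components of the fiber over $t$. We will meet the following fibers.
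\begin{center}
\begin{tabular}{c|cccc}
type & $I_1$ & $III$ & $IV^*$ & $III^*$\\ \hline
components & $1$ & $2$ & $7$ & $8$\\
monodromy in $SL_2(\Z)$ & $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ & order $4$ & order $3$ & order $4$
\end{tabular}
\end{center}
A fiber of type $III$ consists of two smooth rational curves, simply tangent at one point. It is simply connected and has Euler number $3$. Near that point, the fibration is given in suitable analytic coordinates by the function $y^2-x^4$.

Near a smooth fiber, with local parameter $t$ on the base, an elliptic surface has the form $(\C\times\Delta)/(\Z+\Z\tau(t))$. Pull it back by $t=s^m$, and let the generator of $\mu_m$ act by
\begin{equation}\label{action}
(z,s)\mapsto\Big(z+\frac1m,\ e^{2\pi i/m}s\Big).
\end{equation}
This action is free. Over the punctured disc, the map $(z,s)\mapsto(z-\frac{1}{2\pi i}\log s,\ s^m)$ identifies the quotient with the original surface. Gluing in the quotient is the \emph{logarithmic transformation} of order $m$. The gluing is by translations in the fibers, so away from the new multiple fiber it changes neither the local system of the $H^1$ of the fibers nor the form $dt\wedge dz$. A single logarithmic transformation of a rational elliptic surface with section is again a rational surface, called a Halphen surface \cite[Ch.~V, \S6]{cd}. In particular it is projective.

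We also use the following standard results.

\begin{Prop}\label{facts}\mbox{}
\begin{enumerate}
\item The cohomology of a Moishezon manifold has a Hodge decomposition \emph{\cite{dgms}}.
\item The monodromy of a degeneration on rational cohomology is quasi-unipotent. It is unipotent if the degeneration is semi-stable \emph{\cite{clemens}}.
\item Let $g:Y\to X$ be a holomorphic map of compact complex manifolds with $g_*\cO_Y=\cO_X$ and $R^1g_*\cO_Y=0$. Then for every small deformation of $Y$, the map $g$ extends to a map to a deformation of $X$ \emph{\cite[\S8]{horikawa}}.
\end{enumerate}
\end{Prop}

The second statement follows from the local topology of a normal crossing model, and needs no K\"ahler hypothesis.

\section{An anisotropic quadratic form}

This section involves only elliptic surfaces and linear algebra. Its result is proposition \ref{aniso}. Fix $\lambda\in\C\setminus\{0,1\}$, and consider the two rational elliptic surfaces
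\begin{align*}
R:&\quad y^2=x^3+(t-1)(t-\lambda)^3x,\\
S:&\quad y^2=x^3-3t^3(t-1)x+2t^4(t-1)^2.
\end{align*}
Up to constants their discriminants are $(t-1)^3(t-\lambda)^9$ and $t^8(t-1)^3$. Their $j$-invariants are $1728$ and $1728\,t$. The fibers are as follows.
\begin{center}
\begin{tabular}{c|cccc}
$t$ & $0$ & $1$ & $\lambda$ & $\infty$\\ \hline
$R$ & smooth & $III$ & $III^*$ & smooth\\
$S$ & $IV^*$ & $III$ & smooth & $I_1$
\end{tabular}
\end{center}
The Mordell-Weil ranks of $R$ and $S$ are therefore $0$ and $1$.

Let $U=\CP^1\setminus\{0,1,\lambda,\infty\}$, and let $V_R$, $V_S$ be the local systems on $U$ formed by the integral $H^1$ of the fibers. Then $V=V_R\otimes V_S$ has rank $4$ and a unimodular symmetric pairing. The automorphism $(x,y)\mapsto(-x,iy)$ of $R$ multiplies $dx/y$ by $i$. It induces an isometry $J$ of $V$ with $J^2=-1$. Define
$$H=\operatorname{im}\big(H^1_c(U,V\otimes\Q)\to H^1(U,V\otimes\Q)\big).$$
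Cup product gives a non-degenerate alternating form $\pair{\cdot}{\cdot}$ on $H$, which is preserved by $J$. Hence $\pair{x}{Jy}$ is symmetric in $x$ and $y$. We put
$$q(x)=\pair{x}{Jx}.$$
For an odd prime $p$, let $V_p=V\otimes\Z_p$, and let $L_p\subset H\otimes\Q_p$ be the image of $H^1_c(U,V_p)$. We write $L_p^\vee$ for its dual lattice.

\begin{Lemma}\label{disc}
We have $\dim H=4$. The lattice $L_p$ is self-dual for $p\ge5$, and $L_3^\vee/L_3$ has order $9$.
\end{Lemma}

\begin{proof}
Let $\gamma_t$ be the local monodromy of $V$ at a puncture $t$, and let $C_t=V_p/(\gamma_t-1)V_p$. We compute these four groups.
\begin{itemize}
\item At $\lambda$ we have $\gamma_\lambda^2=-1$. So $\gamma_\lambda-1$ is invertible over $\Z_p$, and $C_\lambda=0$.
\item At $1$ the monodromy is a tensor product of two elements of order $4$ in $SL_2(\Z)$. It is an involution of trace $0$, so $C_1\cong\Z_p^2$.
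\item At $\infty$ the monodromy is $1\otimes\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so $C_\infty\cong\Z_p^2$.
\item At $0$ it is $1\otimes\rho$ with $\rho$ of order $3$. Since $\det(\rho-1)=3$, we get $C_0\cong(\Z_p/3\Z_p)^2$.
\end{itemize}
Because $\gamma_\lambda-1$ is invertible, $H^0(U,V/pV)=0$ and $H^2_c(U,V_p)=0$. It follows that $H^1_c(U,V_p)$ and $H^1(U,V_p)$ are free of rank $-4\chi(U)=8$, and that Poincar\'e duality pairs them perfectly. Restriction to small circles around the punctures gives the exact sequence
$$H^1_c(U,V_p)\longrightarrow H^1(U,V_p)\longrightarrow C_0\oplus C_1\oplus C_\lambda\oplus C_\infty\longrightarrow0.$$
So $L_p$ has rank $8-4=4$. Its dual $L_p^\vee$ is the annihilator, in $H^1(U,V_p)$, of the kernel of the first map. This annihilator is saturated, has rank $4$ and contains $L_p$, so it is the saturation of $L_p$. Thus $L_p^\vee/L_p$ is the torsion subgroup of the cokernel, which is $C_0$.
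\end{proof}

\begin{Prop}\label{aniso}
The form $q$ is anisotropic over $\Q_3$, and hence over $\Q$. It is isotropic over $\Q_p$ for $p\ge5$.
\end{Prop}

\begin{proof}
The ring $\Z_3[J]\cong\Z_3[i]$ is a discrete valuation ring with uniformizer $3$, and $L_3$ is free of rank $2$ over it. Suppose that $q(x)=0$ with $x\neq0$. After scaling, $x$ is part of a $\Z_3[J]$-basis $x,y$ of $L_3$. In the $\Z_3$-basis $x,Jx,y,Jy$, the alternating form has matrix
$$\begin{pmatrix}0&A\\-A^t&*\end{pmatrix},\qquad A=\begin{pmatrix}\alpha&\beta\\-\beta&\alpha\end{pmatrix},\qquad\alpha=\pair{x}{y},\quad\beta=\pair{x}{Jy}.$$
Its determinant is $(\alpha^2+\beta^2)^2$. As $-1$ is not a square modulo $3$, the valuation of $\alpha^2+\beta^2$ is even. So the valuation of the determinant is divisible by $4$. By lemma \ref{disc} it equals $2$, a contradiction.

For $p\ge5$, the form $q$ is unimodular of rank $4$ on $L_p$, and therefore isotropic.
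\end{proof}

\section{Construction of the threefolds}

We now build a threefold whose whole third cohomology is $H$. Let $R'$ be the logarithmic transform of $R$ of order $3$ at $t=0$, and let $S'$ be that of $S$ of order $4$ at $t=\lambda$. Each multiple fiber lies opposite a singular fiber of the other surface, and its multiplicity is the order of the monodromy there. Write $\omega_R$, $\omega_S$ for the two relative forms $dx/y$, and put
$$\Omega=dt\wedge\omega_R\wedge\omega_S.$$

Over $\CP^1\setminus\{0,\lambda\}$, we let $\overline X$ be the fiber product $R'\times_{\CP^1}S'$. By adjunction, $\Omega$ generates its dualizing sheaf. At $\infty$, the double pole of $dt$ cancels the simple zeros of $\omega_R$ and $\omega_S$.

Near $t=0$, put $t=s^3$. The substitution $x=s^4x'$, $y=s^6y'$ turns $S$ into
$$\widetilde S:\quad y'^2=x'^3-3s(t-1)x'+2(t-1)^2,$$
which is a smooth family over the $s$-disc, with a natural action of $\mu_3$. Let $\widetilde R$ be the pullback of $R$, with the free action (\ref{action}). Over a disc around $0$ we let $\overline X$ be the quotient of the fiber product of $\widetilde R$ and $\widetilde S$ by $\mu_3$. The action is free, so the quotient is smooth. It agrees with $R'\times_{\CP^1}S'$ over the punctured disc. Since $\omega_S=s^{-2}dx'/y'$, the form $\Omega$ pulls back to $3\,ds\wedge\omega_R\wedge dx'/y'$, which has no zero or pole.

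Near $t=\lambda$, put $t=\lambda+s^4$. The substitution $x=s^6x'$, $y=s^9y'$ turns $R$ into the smooth family $y'^2=x'^3+(t-1)x'$. We fill in $\overline X$ in the same way, now with $\mu_4$ acting freely on the pullback of $S$. Here $\omega_R=s^{-3}dx'/y'$ and $dt=4s^3ds$, so again $\Omega$ has no zero or pole.

This defines a compact threefold $\overline X\to\CP^1$, whose dualizing sheaf is generated by $\Omega$. Let $\overline R$ and $\overline S$ be obtained from $R'$ and $S'$ by using, near $\lambda$ and near $0$ respectively, the quotients of the smooth families above. This contracts all components of the $III^*$ and $IV^*$ fibers except the central ones, so these surfaces are projective. The natural map $\overline X\to\overline R\times\overline S$ is finite. Hence $\overline X$ is projective.

The only singular point of $\overline X$ lies over $t=1$, where both fibrations have a critical point. Its local equation is
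$$(y-x^2)(y+x^2)=(v-u^2)(v+u^2).$$
The locus $y-x^2=v-u^2=0$ is the germ of a global divisor $D$, the product of one component from each fiber of type $III$. Let $X'$ be the blow-up of $\overline X$ along $D$. In the chart $v-u^2=w(y-x^2)$ it has the equation
$$(1-w^2)y+(1+w^2)x^2-2wu^2=0,$$
and the other chart is symmetric. So $X'$ is projective, the singular point has been replaced by a $\CP^1$, and the singularities of $X'$ are two nodes, at $w=\pm1$.

Let $\pi:X_\lambda\to\CP^1$ be a small resolution of $X'$, and let $Y_\lambda$ be the blow-up of $X'$ at the nodes. Then $Y_\lambda$ is also the blow-up of $X_\lambda$ along two disjoint smooth rational curves. The construction involves some discrete choices, and any of them will do. Once they are made, everything varies holomorphically when $\lambda$ moves in a small disc.

\begin{Thm}\label{construction}
$X_\lambda$ is a simply connected Moishezon threefold with trivial canonical bundle and $(h^{1,1},h^{2,1})=(7,1)$. It is a small resolution of a projective threefold with two nodes. Its Kuranishi space is a smooth curve, and the classifying map of the family $\{X_\mu\}$, for $\mu$ near $\lambda$, is open.
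\end{Thm}

\begin{proof}
Write $X=X_\lambda$ and $X_U=\pi^{-1}(U)$. As $X\to\overline X$ is small and $\overline X$ is projective, $X$ is Moishezon and $\Omega$ trivializes $K_X$.

The group $\pi_1(X)$ is a quotient of $\pi_1(X_U)$. The fiber of $\overline X$ over $1$ is simply connected, and so is the preimage in $\overline X$ of a small disc around $1$. The same holds in $X$, since the link of a three-dimensional isolated hypersurface singularity is simply connected and the exceptional set has codimension $2$. So the fundamental group of a general fiber dies in $X$, and $\pi_1(X)$ is a quotient of $\pi_1(U)$. It is generated by loops $g_0,g_1,g_\lambda,g_\infty$ whose product is $1$. Small discs transverse to the reduced fibers show that $g_1=g_\infty=1$ and $g_0^3=g_\lambda^4=1$. Thus $\pi_1(X)=1$. By Hodge decomposition and Serre duality, $H^1(X,\cO)=H^2(X,\cO)=0$.

It follows that $b_2(X)=h^{1,1}$ is the rank of the divisor class group of $\overline X$. The fiber over $1$ has four components, and all other fibers are irreducible. So vertical divisors contribute $1+3=4$ to the rank. The generic fiber is a torsor under the product of the generic fibers of $R$ and $S$. These two curves are not geometrically isogenous, since exactly one of them has constant $j$-invariant. Hence the N\'eron-Severi group of the generic fiber has rank $2$. Its algebraically trivial classes have rank $0+1$, the sum of the Mordell-Weil ranks. In total, $b_2(X)=4+2+1=7$.

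The fibers over $U$ are tori, those over $0$ and $\lambda$ are free quotients of tori, and the one over $\infty$ has a torus factor. They all have Euler number $0$. The fiber of $\overline X$ over $1$ has Euler number $9$, and the resolution replaces one point by a tree of three rational curves. So $e(X)=12$, and
$$b_3(X)=2+2b_2(X)-e(X)=4.$$
Therefore $h^{2,1}=1$, and $H^1(X,T_X)\cong H^1(X,\Omega^2_X)$ has dimension $1$.

The Kuranishi space is thus a subspace of a disc, and it remains to see that the classifying map is not constant. If it were, we would have $X_\mu\cong X$ for all $\mu$ near $\lambda$. But $\operatorname{Pic}(X)$ is countable, so $X$ has only countably many maps to $\CP^1$ with connected fibers, up to automorphisms of $\CP^1$. The cross-ratio of the four critical values of $X_\mu\to\CP^1$ takes uncountably many values, a contradiction.
\end{proof}

\begin{Prop}\label{ident}
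Restriction to $X_U$ identifies $H^3(X_\lambda,\Q)$ with $H$, and the intersection form with $\pm\pair{\cdot}{\cdot}$. Under this identification, $J[\Omega]=i[\Omega]$.
\end{Prop}

\begin{proof}
Over $U$, both $R^1\pi_*\Q$ and $R^3\pi_*\Q$ are isomorphic to $(V_R\oplus V_S)\otimes\Q$, which has no invariants or coinvariants. Also $R^2\pi_*\Q=(V\otimes\Q)\oplus\Q^2$. The Leray spectral sequences give
$$H^3_c(X_U,\Q)=H^1_c(U,R^2\pi_*\Q),\qquad H^3(X_U,\Q)=H^1(U,R^2\pi_*\Q),$$
compatibly with cup products up to sign. The map $H^1_c(U,\Q)\to H^1(U,\Q)$ is zero, since it factors through $H^1(\CP^1,\Q)$. So the composite
$$H^3_c(X_U,\Q)\to H^3(X_\lambda,\Q)\to H^3(X_U,\Q)$$
has image $H$. As $\dim H=4=b_3(X_\lambda)$, the first map is surjective and the second is injective. This proves the first assertion.

In the de Rham complex of $V\otimes\C$, the class of $\Omega$ is represented, up to sign, by $dt\otimes[\omega_R]\otimes[\omega_S]$. The operator $J$ multiplies this cocycle by $i$.
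\end{proof}

\begin{Rmk}
The surfaces $\overline R$ and $\overline S$ have Picard numbers $3$ and $4$, and their pullbacks to $X'$ share only the fiber class. Together with the transform of $D$, they give $7$ independent classes. So all of $H^2(X_\lambda,\Q)$ comes from $X'$, and the curves over the two nodes are rationally homologous to zero. Hence $X_\lambda$ is not K\"ahler.
\end{Rmk}

\section{Degenerations of the threefolds}

In this section $M$ is either $X_\lambda$ or $Y_\lambda$. Blowing up rational curves does not change $H^3$, so in both cases we identify $H^3(M,\Q)$ with $H$. We fix the sign of $\pair{\cdot}{\cdot}$ so that it is the intersection form. Let $W\subset H\otimes\C$ be the $i$-eigenspace of $J$. It has dimension $2$, and $\overline W$ is the other eigenspace.

Subsection 5.1 shows that every family containing $M$ preserves $W$. Subsections 5.2 and 5.3 draw the consequences.

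\subsection{A lemma}

\begin{Lemma}\label{flat}
We have $W=H^{3,0}(M)\oplus H^{2,1}(M)$. Let $f:\cX\to B$ be a smooth proper family over a connected complex manifold, with $M$ as a fiber. Then the monodromy on $H$ commutes with $J$. Moreover, the cohomology classes of any local section of $f_*\Omega^3_{\cX/B}$ lie in the flat subbundle defined by $W$.
\end{Lemma}

\begin{proof}
First consider the family $\{X_\mu\}$ for $\mu$ near $\lambda$. The operator $J$ is flat in $\mu$. By proposition \ref{ident}, both $[\Omega_\mu]$ and $\partial_\mu[\Omega_\mu]$ lie in $W$. For general $\mu$ the Kodaira-Spencer class is non-zero, by theorem \ref{construction}. Contraction with $\Omega_\mu$ is an isomorphism $H^1(T)\to H^1(\Omega^2)$, so these two classes span $F^2H^3(X_\mu)$. Thus $F^2=W$ for general $\mu$, and by continuity for all $\mu$ near $\lambda$. Since the classifying map is open, $F^2=W$ for every small deformation of $X_\lambda$. By proposition \ref{facts}(3), the same is true for $Y_\lambda$.

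Now pull $f$ back to the universal cover $\widetilde B$, and keep the name $f$. Let $\mathcal F$ be the image of the map of coherent sheaves
$$R^3f_*\Omega^{\ge2}_{\cX/\widetilde B}\longrightarrow R^3f_*\Omega^{\bullet}_{\cX/\widetilde B}=H\otimes\cO_{\widetilde B}.$$
We have just seen that $\mathcal F=W\otimes\cO$ near the base point. The image of $\mathcal F$ in the free sheaf $((H\otimes\C)/W)\otimes\cO$ is coherent and torsion free, and it vanishes on an open set. So it vanishes everywhere, that is, $\mathcal F\subset W\otimes\cO$ on all of $\widetilde B$.

Thus $W$ is the smallest subspace of $H\otimes\C$ with this property. The sheaf $\mathcal F$ is invariant under deck transformations, so the monodromy preserves $W$. Being real, it also preserves $\overline W$, and hence commutes with $J$. The last assertion holds because the classes of relative $3$-forms are sections of $\mathcal F$.
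\end{proof}

The threefold $Y_\lambda$ is projective with $b_1=0$, so all of its $H^3$ is primitive. By the Hodge-Riemann relations, the hermitian form $i\pair{x}{\bar x}$ has signature $(1,1)$ on $W$. We choose coordinates $(a,b)$ on $W$ in which it equals $|a|^2-|b|^2$. The line $H^{3,0}$ then moves in the disc $|b/a|<1$.

\subsection{Finiteness of monodromy}

Let $G$ be the group over $\Q$ of automorphisms of $H$ that preserve $\pair{\cdot}{\cdot}$ and commute with $J$. It is the unitary group of a hermitian plane over $\Q(i)$, with real points $U(1,1)$. It preserves $q$.

\begin{Thm}\label{monodromy}
The group $G$ is anisotropic over $\Q$, and its derived group is the norm one group of the quaternion algebra of discriminant $6$. In any smooth proper family over a connected complex manifold with $M$ as a fiber, the monodromy on $H^3(M,\Q)$ lies in an arithmetic subgroup of $G$. Every degeneration of $M$ has finite monodromy on $H^3(M,\Q)$.
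\end{Thm}

\begin{proof}
The special unitary group of a hermitian plane is the norm one group of a quaternion algebra. This algebra splits at exactly those places where the associated quadratic form, here $q$, is isotropic. It splits at $\infty$ because the signature is $(1,1)$. By proposition \ref{aniso}, it splits at all $p\ge5$ and ramifies at $3$. The number of ramified places is even, so the discriminant is $6$. In particular $G$ is anisotropic.

By lemma \ref{flat}, the monodromy of a family lies in $G(\Q)$. It preserves the image of $H^3(M,\Z)$, so it lies in an arithmetic subgroup.

Let $T$ be the monodromy of a degeneration. By proposition \ref{facts}(2), some power of $T$ equals $\exp N$, with $N$ rational and nilpotent. Since $T$ preserves $q$, the operator $N$ is skew for the symmetric form $\pair{x}{Jy}$. Suppose $N\ne0$. Let $k\ge1$ be maximal with $N^k\ne0$, and choose $y\in H$ with $N^ky\ne0$. Then
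$$q(N^ky)=(-1)^k\pair{y}{JN^{2k}y}=0,$$
which contradicts proposition \ref{aniso}. So $N=0$, and $T$ has finite order.
\end{proof}

\begin{Rmk}
The quotient of the disc $|b/a|<1$ by an arithmetic subgroup of $G$ is a compact Shimura curve. By the local Torelli theorem, the period map identifies the Kuranishi space of $X_\lambda$ with an open subset of this disc. So the Shimura curve accounts for all small deformations of $X_\lambda$.
\end{Rmk}

\subsection{Semi-stable degenerations}

\begin{Thm}\label{nocut}
Let $f:\cX\to\Delta$ be a semi-stable degeneration of $M$. Then some component of the central fiber carries a non-zero holomorphic $3$-form. In particular the components cannot all be rational, or all be uniruled. If $K_{\cX}$ is trivial, then the central fiber is smooth.
\end{Thm}

\begin{proof}
Let $z$ be the coordinate on $\Delta$, and let $\cX_z$ be the fiber over $z$. The monodromy on $H$ is unipotent and of finite order, so it is trivial.

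The sheaf $f_*\omega_{\cX/\Delta}$ is torsion free. It has rank $1$, because the small deformations of $M$ have $h^{3,0}=1$. Let $\Theta$ be a generator near $0$, and let $\Theta_z$ be its restriction to $\cX_z$. No $\Theta_z$ with $z$ small vanishes identically, since the fibers are reduced and $\Theta$ is a generator. By lemma \ref{flat}, the classes $[\Theta_z]$ define a holomorphic map $z\mapsto(a(z),b(z))$ from a punctured disc to $W$. It satisfies
$$|a(z)|^2-|b(z)|^2=\int_{\cX_z}i\,\Theta_z\wedge\overline\Theta_z=:v(z)>0.$$

We claim that $v$ is bounded near $0$. In local coordinates with $f=x_0\cdots x_k$, the form $\Theta_z$ is a bounded function times
$$\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_k}{x_k}\wedge dx_{k+1}\wedge\dots\wedge dx_3.$$
Hence $v(z)=O(|\log|z||^3)$. The function $b/a$ has modulus less than $1$. So it extends over $0$, and by the maximum principle its value there also has modulus less than $1$. Therefore
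$$|a|^2=\frac{v}{1-|b/a|^2}=O(|\log|z||^3).$$
It follows that $a$ has a removable singularity at $0$. As $v\le|a|^2$, the claim is proved.

By Fatou's lemma, $\Theta_0$ is square integrable on the smooth locus of $\cX_0$. So it extends to a holomorphic $3$-form on each component, and it is non-zero on at least one of them. This proves the first statement.

If $K_{\cX}$ is trivial, then $\Theta$ generates $\omega_{\cX/\Delta}$ near $\cX_0$. In that case $\Theta_0$ has a pole along every double surface. So there are no double surfaces, and $\cX_0$ is smooth.
\end{proof}

\section{Some generalizations}

\subsection{An example over the Eisenstein integers}

The roles of the primes $2$ and $3$ can be exchanged.

\begin{Examp}
Take the surfaces
$$R:\ y^2=x^3+t(t-\lambda)^5,\qquad S:\ y^2=x^3-3t(t-1)^3x+2t(t-1)^5.$$
Both have a fiber of type $II$ at $0$. In addition, $R$ has $II^*$ at $\lambda$, while $S$ has $III^*$ at $1$ and $I_1$ at $\infty$. Perform logarithmic transformations of order $4$ on $R$ at $1$ and of order $6$ on $S$ at $\lambda$, and fill in the fiber product as in section 4. Again $\Omega$ has no zero or pole. The only singular point is $y^2-x^3=v^2-u^3$, which has a small resolution with two exceptional curves. The resulting threefold has fundamental group $\Z/2$, and $e=6$, $b_2=4$, $b_3=4$.

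Now let $J$ be induced by the automorphism of order $3$ of $R$. The computation of lemma \ref{disc} works for $p=2$, and gives $|L_2^\vee/L_2|=4$, coming from the fiber $III^*$. In the proof of proposition \ref{aniso}, $\det A$ becomes $\alpha^2+\alpha\beta+\beta^2$, whose $2$-adic valuation is even. So $q(x)=\pair{x}{Jx}$ is anisotropic over $\Q_2$. As in section 5, every degeneration has finite monodromy on $H^3$.
\end{Examp}

\subsection{Limits of the method}

Consider a Calabi-Yau threefold for which $F^2H^3$ is an eigenspace of an imaginary quadratic field acting on $H^3(\Q)$. The associated hermitian form has signature $(1,h^{2,1})$. If $h^{2,1}\ge2$, the underlying quadratic form is indefinite of rank at least $6$, so it is isotropic by Meyer's theorem. Thus a non-rigid example of our kind must have $h^{2,1}=1$.

Suppose next that $h^{2,1}=1$, and that the action comes from an automorphism of order $3$ or $4$, as in the constructions of \cite{rohde} and \cite{gvg}. Then the full ring of integers of the field acts on the unimodular lattice $H^3(\Z)/\text{torsion}$. So the quaternion algebra splits at every prime that is unramified in the field. It also splits at $\infty$. Only one place is left, so the algebra is split and the ball quotient has a cusp. To obtain a compact quotient with these fields, the complex multiplication must therefore exist on rational cohomology only. In $X_\lambda$, the automorphism of order $4$ is broken by the choice of a $3$-torsion point in the logarithmic transformation of $R$.

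\end{document}
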